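# Composing Strategies with Memory for Borel Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** The memory of an objective is the number of states that a strategy needs in order to win whenever winning is possible. Casares and Ohlmann conjectured that the memory of a union of two prefix-independent objectives is at most the product of their memories. This is known for Boolean combinations of $\mathbf\Sigma^0_2$ sets, where deterministic parity automata are available. In this paper, we prove the conjecture for all Borel objectives. It even suffices that one of the two objectives is Borel and that one of them is prefix-independent. We define delay-dominance for histories of a game, in loose analogy with a notion from compositional synthesis, and show that it composes under unions. To accommodate memory, we prove a partition theorem for Borel sets. It implies that the memory state assigned to a history can be fixed by its sequence of colours, independently of the arena. We also obtain that countable unions of prefix-independent Borel objectives with finite memory need only finitely many memory states at each vertex.

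## 1 Introduction

In a game on a graph, Eve and Adam move a token along coloured edges, and Eve wins if the sequence of colours belongs to her objective. In synthesis, her strategy is the implementation, and its memory is the size of the implementation. Since specifications are built from parts, one would like to bound the memory of a specification in terms of the memory of its parts.

For disjunctions, Casares and Ohlmann proposed the *generalised Kopczyński conjecture* [2, Conjecture 7.1]: if $W_1$ and $W_2$ are prefix-independent, then
$$\mathrm{mem}(W_1\cup W_2)\le \mathrm{mem}(W_1)\cdot\mathrm{mem}(W_2).$$
The bound suggests running two strategies in parallel. However, Eve may win the union without being able to win either part, so these two strategies need not exist.

A similar difficulty arises in compositional synthesis, where the individual processes often have no winning strategies. Finkbeiner and Passing [9] address it with *delay-dominance*. They compare strategies by their progress in an automaton, rather than by satisfaction of the specification. Unlike bounded dominance [5], the comparison fixes no bound on the delay. Under a condition on the automaton, it composes for liveness properties.

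In this paper, we borrow the name for a loosely analogous comparison of histories, which also fixes no bound on the delay. We let Adam make promises that witness membership in the objective, together with deadlines for improving them. A history $v$ delay-dominates a history $u$ if every deadline at $v$ is matched by some deadline at $u$. This comparison is meaningful even if the objective cannot be won, and the comparisons for different objectives can be combined.

Memory causes a second difficulty. A strategy for $W_1$ may choose its memory state according to Adam's promises, which are not available in the game for the union. We remove this dependence with a partition theorem for Borel sets. Together, the two steps prove the conjecture for all Borel objectives, over any set of colours and for finite or infinite memory (Theorem 13).

**Related Work.** Kopczyński [12] asked the question for memory one, that is, for positional objectives. The variant restricted to finite arenas is false [13]. On arbitrary arenas, the positional case is known for $\mathbf\Sigma^0_2$ objectives [18] and for $\omega$-regular objectives [3]. Most recently, Sun [19] treated countable unions of positional $\mathbf\Pi^0_3$ objectives.

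For general memory, the closest result is the product bound of Casares and Ohlmann [4] for Boolean combinations of $\mathbf\Sigma^0_2$ sets over countably many colours. They extract memory states and preorders from ordinal signatures over a deterministic parity automaton. We use their memory model, and Theorem 6 generalises their extraction of memory states to objectives that have no such automaton. The link between memory and ranked graphs is due to Ohlmann [17] and to Casares and Ohlmann [2].

Our partition theorem draws on several known techniques. *True stages* are due to Debs and Saint Raymond [7] and to Montalbán [16]; see also [6]. We construct them by an induction modelled on Martin's [15]. The back-and-forth step follows Ash's $\alpha$-systems [1]. Making a strategy independent of auxiliary ordinals goes back to Martin [14], who used a measurable cardinal. We use a pigeonhole argument in the style of Komjáth and Shelah [11] instead, and work in ZFC.

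## 2 Preliminaries

**Notation.** Let $C$ be a nonempty set of colours. We write $\varepsilon$ for the empty word, $\sqsubseteq$ for the prefix order, and $w|n$ for the prefix of $w$ of length $n$.

**Objectives.** An objective is a set $W\subseteq C^\omega$. It is *prefix-independent* if $x\in W\Leftrightarrow wx\in W$ for all $w\in C^*$ and $x\in C^\omega$. Open sets are unions of sets $wC^\omega$. The *Borel* sets form the $\sigma$-algebra generated by the open sets.

**Games and Memory.** We follow [4]. An arena is a directed graph of any cardinality, without sinks and with an initial vertex. Each vertex belongs to Eve or to Adam. Each edge either has a colour or is *silent*. Eve wins a play if its colours form an infinite word in $W$.

A strategy with memory $M$ has an initial state in $M$. It chooses Eve's move from the current vertex and state, and updates the state from the old state and the edge taken. Silent edges leave the state unchanged. For a nonzero cardinal $k$, we write $\mathrm{mem}(W)\le k$ if Eve has a winning strategy with $|M|\le k$ in every arena that she wins.

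**Trees and Foldings.** Trees are rooted and all their edges are coloured. They may have leaves, and several edges from a node may have the same colour. The word on the path to a node $t$ is $\mathrm{wd}(t)$. A tree *satisfies* $W$ if the label of every infinite branch is in $W$.

Suppose that every vertex $a$ of a coloured graph has a state $\chi(a)$ and an ordinal rank $r(a)$. A *jump path* from $a_0$ is a sequence of edges $b_n\xrightarrow{c_n}a_{n+1}$ with
$$\chi(b_n)=\chi(a_n)\quad\text{and}\quad r(b_n)\le r(a_n).$$
Its label is $c_0c_1\cdots$. A pair $(\chi,r)$ on a tree is a *folding for $W$* if every infinite jump path from the root has its label in $W$.

Intuitively, a folding tells Eve which history to imitate at each vertex and in each state. The following lemma is a form of [2, Theorem 3.1]. We include a proof in Appendix A.

**Lemma 1.** *We have $\mathrm{mem}(W)\le k$ if, and only if, every tree satisfying $W$ has a folding for $W$ with at most $k$ states.*

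## 3 Dominant Histories and Liveness Objectives

The naïve way to save memory is to imitate a history $v$ in place of $u$ whenever every winning continuation of $v$ is also winning after $u$. This fails for liveness. Consider the objective "infinitely many $a$" on a single vertex of Eve with an $a$-loop and a $b$-loop. All histories have the same winning continuations. The strategy that plays $ba^\omega$ wins, but imitating its empty history forever produces $b^\omega$.

A folding measures progress correctly, but Lemma 1 provides one only for trees that satisfy the objective. We thus construct a graph whose finite paths carry all words and whose infinite paths satisfy the objective. Its vertices contain promises, which we express by true stages.

**Definition 2 (Stages).** A *stage order* is a partial order $R$ on $C^*$ that is contained in $\sqsubseteq$ and has least element $\varepsilon$, such that $s\,R\,u$, $t\,R\,u$ and $s\sqsubseteq t$ imply $s\,R\,t$.

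An *$R$-branch* is an infinite downward closed $R$-chain. The order $R$ is *exact* if, for every $x\in C^\omega$, exactly one $R$-branch consists of prefixes of $x$. Its elements are the *true stages* of $x$. A set $P\subseteq C^\omega$ is then *$R$-open* if there is an $R$-upward closed set $U\subseteq C^*$ with
$$P=\{x\mid\text{some true stage of }x\text{ is in }U\}.$$

A *tower* from $R_0$ to $R_\alpha$ is a non-increasing sequence $(R_\beta)_{\beta\le\alpha}$ of stage orders that takes intersections at limit ordinals and satisfies
$$s\,R_\beta\,t\,R_\beta\,u\ \text{ and }\ s\,R_{\beta+1}\,u\quad\Longrightarrow\quad s\,R_{\beta+1}\,t.\tag{1}$$

Intuitively, $s\,R\,t$ means that the guesses made after reading $s$ still look correct after reading $t$. The following representation is essentially that of [7]. Appendix B proves it for arbitrary $C$.

**Lemma 3.** *For every Borel set $P$, there is a tower from $\sqsubseteq$ to an exact stage order $R$ such that $P$ is $R$-open.*

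Fix such $P$, $R$ and $U$. A number $j$ is a *promise* for a word $w$ if $j=0$, or if $j\le|w|$ and $w|j\in U$. A promise $j'$ *improves* a promise $j$ for $w$ if $j<j'$ and $(w|j)\,R\,(w|j')$. Improvement is transitive, and every nonzero promise improves $0$.

**Definition 4 (Promise Graph).** The *promise graph* of $P$ has the initial vertex $(\varepsilon,0,\omega)$ and the vertices $(w,j,d)$, where $j$ is a promise for $w$ and $d\in\mathbb N$ is a *deadline*. It has an edge $(w,j,d)\xrightarrow{c}(wc,j',d')$ if either $j'=j$ and $d'<d$, or $j'$ improves $j$ for $wc$.

An infinite path from the initial vertex improves its promise infinitely often. Its label thus has an infinite $R$-chain of prefixes in $U$. The downward closure of this chain is an $R$-branch, so the label is in $P$. Moreover, every vertex with a nonempty word is reachable: keep the promise $0$, with large deadlines, until the last edge.

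Hence, Lemma 1 applies to the unfolding of the promise graph. The resulting states and ranks, however, depend on promises and deadlines. We treat the states in Section 4 and the ranks in Section 5.

## 4 Constructing Memory Independent of Promises

A *marking* of a tree assigns an element of a set $\Theta$ to each node. Given a marking and a function $\nu:C^*\to\Theta$, a node *follows* $\nu$ if every node $g$ on the path to it, endpoints included, has the mark $\nu(\mathrm{wd}(g))$.

We construct a tree satisfying $P$ in which every marking can be reduced to a function of the word. The main idea is to let Adam delay his entry into $U$ with an ordinal countdown. There are far more ordinals than back-and-forth types of marked nodes, so unboundedly many ordinals are indistinguishable. Condition (1) allows us to exchange indistinguishable nodes whenever the guess about the true stages changes. The formal proof is given in Appendix C.1.

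**Lemma 5 (Partition Lemma).** *For every Borel set $P$ and every set $\Theta$, there is a tree $\mathbb T$ satisfying $P$ with the following property. For every marking of $\mathbb T$ by $\Theta$, there is a function $\nu:C^*\to\Theta$ such that*

1. *every finite word is the word of a node that follows $\nu$, and*
2. *every $x\in P$ labels an infinite branch whose nodes follow $\nu$.*

We apply the lemma to marks that record a memory state together with moves that refute each possible assignment of states to words. The function $\nu$ then yields an assignment that defeats its own refutation. For the proof, see Appendix C.2.

**Theorem 6 (Word-Determined Memory).** *Let $\mathrm{mem}(W)\le k$ and let $P\subseteq W$ be Borel. There is a function $\mu:C^*\to k$ such that every tree satisfying $P$ has a folding for $W$ with state map $\mu\circ\mathrm{wd}$.*

Note that $\mu$ need not be computed by an automaton with $k$ states. The theorem therefore does not identify memory with chromatic memory, where updates may depend on colours only.

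## 5 Delay-Dominance

Fix $P\subseteq W$ and $\mu$ as in Theorem 6. We give the vertex $(w,j,d)$ of the promise graph the state $\mu(w)$. Folding the unfolding of the graph and taking minimal ranks yields the following lemma, proved in Appendix D.1.

**Lemma 7.** *The promise graph has a rank function $r$ such that*

1. *$r(w,j',d')\le r(w,j,d)$ for all $d,d'$ whenever $j'$ improves $j$ for $w$, and*
2. *if an infinite jump path from $(w,j,d)$ has label $x$, then $wx\in W$.*

Comparing two histories at a fixed deadline would correspond to bounded dominance. Instead, we only require that each deadline is matched by some deadline.

**Definition 8 (Delay-Dominance).** Let $\mu(u)=\mu(v)$, and let $j$ be a promise for both $u$ and $v$. Then $v$ *delay-dominates* $u$ at $j$ if
$$\forall d'\in\mathbb N\ \exists d\in\mathbb N.\quad r(v,j,d')\le r(u,j,d).$$
It does so *uniformly* if a single $d$ works for all $d'$.

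Delay-dominance is governed by one ordinal per word. Let
$$\rho_j(w)=\sup_{d\in\mathbb N}\,\bigl(r(w,j,d)+1\bigr)$$
if $j$ is a promise for $w$, and let $\rho_j(w)=0$ otherwise. For $u,v,j$ as in Definition 8, we have:

- **(D1)** If $\rho_j(v)\le\rho_j(u)$, then $v$ delay-dominates $u$ at $j$.
- **(D2)** If $\rho_j(v)<\rho_j(u)$, or if both are the same successor ordinal, then it does so uniformly.

Indeed, in (D1), every $r(v,j,d')$ lies below the supremum $\rho_j(u)$. In (D2), some $d$ satisfies $r(u,j,d)+1\ge\rho_j(v)$.

Now consider words $u_n,v_n$ and colours $c_n$ with $u_0=\varepsilon$ and $u_{n+1}=v_nc_n$. Thus, at time $n$, the history $u_n$ is replaced by $v_n$ and then extended. We say that $j$ *holds (uniformly) at time $n$* if $v_n$ delay-dominates $u_n$ at $j$ (uniformly).

Finitely many such replacements are harmless, since deadlines can be chosen backwards. Infinitely many are harmless if this backward choice can be restarted infinitely often, either at a uniform step or by improving the promise. The proof is given in Appendix D.2.

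**Lemma 9.** *Suppose that $W$ is prefix-independent or that $0$ holds at all times. Then $c_0c_1\cdots\in W$ in each of the following cases.*

- *(a) Some $j$ holds at almost all times, and uniformly at infinitely many.*
- *(b) There are $j_1<j_2<\cdots$ such that, for each $l$ and almost all $n$, the promise $j_l$ holds at time $n$ and $j_{l+1}$ improves $j_l$ for $u_n$.*

## 6 Composing Objectives with Delay-Dominant Histories

Let $I\subseteq\mathbb N$ contain $0$. For $i\in I$, let $\mathrm{mem}(W_i)\le k_i$ and let $P_i\subseteq W_i$ be Borel. Assume that $W_i$ is prefix-independent for $i\ne0$. The previous sections provide $U_i$, $\mu_i$, $r_i$ and $\rho_{i,j}$. Let $T\subseteq C^*$ be a prefix-closed set of words that, as a tree, satisfies $\bigcup_iP_i$.

We compare the words of $T$ by three kinds of *tests*:

- the *memory tests* $\mu_i$;
- the *progress tests* $\rho_{i,j}$, for $j\ge0$;
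- the *prefix tests* $\pi_j(w)=w|\min(j,|w|)$, for $j\ge1$.

The values of $\pi_j$ are compared in a fixed well-order in which longer words come first. Hence, $\pi_j(wc)\le\pi_j(w)$, and the inequality is strict if $|w|<j$.

Enumerate all tests as $f_0,f_1,\dots$, starting with $f_0=\mu_0$ and $f_1=\rho_{0,0}$. Place every $\rho_{i,j}$ after $\mu_i$ and, if $j\ge1$, after $\pi_j$.

**Definition 10 (Composed Dominance).** We write $v\trianglelefteq u$ *at level $\ell$* if $u$ and $v$ agree on $f_0,\dots,f_{\ell-1}$ and either

- $f_\ell$ is a progress or prefix test and $f_\ell(v)<f_\ell(u)$, or
- $f_\ell$ is a progress test and $f_\ell(v)=f_\ell(u)$ is a successor ordinal.

In addition, $u\trianglelefteq u$ at level $\infty$. We write $v\trianglelefteq u$ if this holds at some level.

Suppose that Eve keeps replacing her history by a dominating one. If some finite level recurs forever, then the least such level identifies an objective that she satisfies, by case (a) of Lemma 9. Otherwise, her histories converge to a branch of $T$, and case (b) applies. The proof is given in Appendix E.1.

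**Lemma 11 (Compositionality).** *Let $u_n,v_n\in T$ satisfy $u_0=\varepsilon$, $v_n\trianglelefteq u_n$ and $u_{n+1}=v_nc_n$ for all $n$. Then $c_0c_1\cdots\in\bigcup_iW_i$.*

A lexicographic order on infinitely many tests need not have least elements. The successor clause of Definition 10 repairs this, since it ends every minimisation after finitely many tests (see Appendix E.2). Call $B\subseteq S$ a *basis* of $S$ if every $u\in S$ has some $v\in B$ with $v\trianglelefteq u$.

**Lemma 12 (Existence of Dominant Histories).** *Let $\emptyset\ne S\subseteq T$. If every $\mu_i$ is constant on $S$, then $S$ has a basis with one element. If every $k_i$ is finite, then $S$ has a finite basis.*

We can now prove the main result.

**Theorem 13 (Memory of Unions).** *Let $0\in I\subseteq\mathbb N$ and $W=\bigcup_{i\in I}W_i$, where $\mathrm{mem}(W_i)\le k_i$. Suppose that $W_i$ is prefix-independent for $i\ne0$, and that at most one $W_i$ is not Borel. Then:*

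1. *$\mathrm{mem}(W)\le\prod_{i\in I}k_i$.*
2. *If every $k_i$ is finite, then in every arena without silent edges that Eve wins, she has a winning strategy that uses finitely many memory states at each vertex.*

*Proof.* Let $T$ be a tree satisfying $W$. We may assume that it has an edge. Recolour each edge by its target node, and replace each $W_i$ by its preimage under the map back to the old colours. This preserves prefix-independence and Borelness. By Lemma 1, it also preserves the memory bounds. Now $T$ is a prefix-closed set of words, and a folding for the new union is a folding for the old one.

Let $P_i=W_i$ whenever $W_i$ is Borel. If $W_e$ is not Borel, let $P_e$ be the set of infinite branches of $T$ outside $\bigcup_{i\ne e}W_i$. The branches of $T$ form a closed set, so $P_e$ is Borel, and $P_e\subseteq W_e$. Hence, Lemmas 11 and 12 apply.

For (1), let $\chi(w)=(\mu_i(w))_{i\in I}$. Enumerate each $\chi$-class transfinitely, always taking a one-element basis of the words that remain. Let $r(w)$ be the position of $w$ in its class. Then $\chi(v)=\chi(u)$ and $r(v)\le r(u)$ imply $v\trianglelefteq u$. By Lemma 11, $(\chi,r)$ is a folding. Since $T$ was arbitrary, Lemma 1 gives the bound.

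For (2), let $T$ be the tree of finite plays consistent with a winning strategy. For each vertex that these plays reach, fix a finite basis of the plays ending there. Eve stores an element of the basis of the current vertex, and moves as her original strategy does after that play. After each move, she extends the stored play by the edge taken and replaces the result by a dominating basis element. Initially, she replaces the empty play in the same way. She wins by Lemma 11. ∎

The product bound is optimal. Let $C$ be the disjoint union of finite sets $A$ and $B$, each with at least two elements. Let $W_1$ require every colour of $A$ infinitely often, and let $W_2$ require the same of $B$. By the characterisation of Dziembowski, Jurdziński and Walukiewicz [8], the memories of $W_1$, $W_2$ and $W_1\cup W_2$ are $|A|$, $|B|$ and $|A|\cdot|B|$.

## 7 Conclusion

We have proved the generalised Kopczyński conjecture for Borel objectives. Delay-dominance compares histories without fixing a deadline, and these comparisons compose under countable unions. The partition lemma makes the memory states of each objective independent of the promises used in the comparison, so that the states can be multiplied. The result concerns the memory model with silent edges and is not effective. We make no claim about unions of two non-Borel objectives.

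## A Memory and Foldings (Proof of Lemma 1)

First, let $\mathrm{mem}(W)\le k$ and let $T$ satisfy $W$. Call a node *live* if it lies on an infinite branch, and *dead* otherwise. Give each dead node an arbitrary state, and rank it by the ordinal height of its well-founded subtree. Let $\eta$ exceed all these heights. Live nodes will have ranks at least $\eta$. A jump path that meets a dead node then stays among dead nodes with decreasing ranks, so it is finite. We may thus assume that the root is live.

We build an arena. Adam owns vertices $t^{\rm in}$ and $t^{\rm out}$ for each live node $t$. Eve owns the nonempty sets $S$ of live nodes. For $t\in S$, there are silent edges $t^{\rm in}\to S$ and $S\to t^{\rm out}$. Each edge $t\xrightarrow{c}u$ between live nodes gives an edge $t^{\rm out}\xrightarrow{c}u^{\rm in}$. The play starts at the in-copy of the root. Eve wins by always returning to the node she came from.

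Take a winning strategy with at most $k$ states. In state $m$, it selects an element of every $S$. Enumerate the live nodes by repeatedly applying this selection to the nodes that remain, and let $r_m(t)$ be the position of $t$. Let $\chi(t)$ be the state obtained from the initial state by the updates for the coloured edges on the path to $t$. Put $r(t)=\eta+r_{\chi(t)}(t)$.

Adam can realise every infinite jump path from the root against this strategy. At $a_n^{\rm in}$, in state $m=\chi(a_n)$, he moves to $\{t\mid r_m(t)\ge r_m(b_n)\}$, which contains $a_n$. Eve selects $b_n$. Since $m=\chi(b_n)$, the edge to $a_{n+1}^{\rm in}$ updates the state to $\chi(a_{n+1})$. Hence, the label of the jump path is in $W$.

Second, suppose that foldings exist, and fix a winning strategy in some arena. We consider only finite plays consistent with it. Those that are empty or end in a coloured edge form a tree $T$ satisfying $W$. An edge of $T$ consists of some silent edges followed by one coloured edge. Let $(\chi,r)$ be a folding of $T$.

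For a finite play $p$, let $\bar p$ be its longest prefix in $T$. The silent extensions of $p$ form a well-founded tree, since the strategy wins. Let $e(p)$ be its height. For a vertex $z$ and a state $m$, choose, if possible, a play $p_{z,m}$ that minimises $(r(\bar p),e(p))$ lexicographically among the plays $p$ ending in $z$ with $\chi(\bar p)=m$.

Eve starts in the state of the root. At $(z,m)$, she moves as after $p_{z,m}$. If the edge taken extends $p_{z,m}$ to $q$, the new state is $\chi(\bar q)$. The required plays thus always exist. A silent edge preserves the state and strictly decreases the minimised pair, so infinitely many coloured edges are taken. Before the first of them, and between any two consecutive ones, the state is constant and the rank does not increase. They therefore form a jump path from the root, and Eve wins. ∎

## B True Stages (Proof of Lemma 3)

The *depth* of a word in a stage order is the number of its strict predecessors. Say that $R'\subseteq R$ *keeps depth $n$* if $s\,R\,t$ implies $s\,R'\,t$ whenever $s$ has $R$-depth at most $n$. In this case, the words of depth at most $n$ and their depths are the same in both orders.

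Let $R'\subseteq R$ be exact. The $R$-downward closure of an $R'$-branch is an $R$-branch. Hence, the $R'$-true stages of $x$ form an infinite subset of its $R$-true stages. It follows that $R$-open sets are $R'$-open, with the same set $U$. If $R'$ keeps depth $n$, it also follows that the true stages of depth at most $n$ coincide.

Call a set $B$ *resolvable* if, for all exact $R$ and all $n$, there is a tower from $R$ to an exact $R'$ that keeps depth $n$ and makes both $B$ and its complement $R'$-open. Resolvable sets are closed under complement. We show that they include the open sets and are closed under countable unions, which proves the lemma.

*One step.* Let $B$ be $R$-open by means of $U$. Define
$$s\,R'\,t\iff s\,R\,t\ \text{ and }\ \bigl(\mathrm{depth}_R(s)\le n\ \text{ or }\ (s\in U\Leftrightarrow t\in U)\bigr).$$
Consider $s\,R\,t\,R\,u$. If $s$ has depth at most $n$, it is $R'$-below both $t$ and $u$. Otherwise, since $U$ is upward closed, $s\,R'\,u$ holds exactly if both $s\,R'\,t$ and $t\,R'\,u$ hold. Hence, $R'$ is a stage order that satisfies (1) and keeps depth $n$.

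If $x\notin B$, its $R$-branch is an $R'$-branch. If $x\in B$, we obtain an $R'$-branch by deleting the finitely many stages outside $U$ of depth greater than $n$. Any $R'$-branch of $x$ is an infinite subset of its $R$-branch. It thus shares infinitely many elements with the branch just described, and equals it. So $R'$ is exact.

The complement of $B$ is $R'$-open by means of $\{t\notin U\mid\mathrm{depth}_R(t)>n\}$. Since open sets are $R$-open for every exact $R$, they are resolvable.

*Countable unions.* Let $B_0,B_1,\dots$ be resolvable. Put $R^0=R$, and obtain $R^{j+1}$ from $R^j$ by resolving $B_j$ while keeping depth $n+j$. Concatenating the towers and adding $R^\infty=\bigcap_jR^j$ on top gives a tower. The order $R^\infty$ keeps depth $n+j$ of $R^j$.

Fix $x$. Its $R^j$-true stage of depth $m$ is the same word $s_m$ for all $j\ge m$. These words form an $R^\infty$-branch. Any $R^\infty$-branch of $x$ is an infinite set of $R^m$-true stages, and hence contains $s_m$, for every $m$. So $R^\infty$ is exact.

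Every $B_j$ is $R^\infty$-open, and thus so is their union. One further step resolves it. ∎

## C Memory Independent of Promises

### C.1 The Partition Lemma (Proof of Lemma 5)

Take a tower $(R_\beta)_{\beta\le\alpha}$ from $\sqsubseteq$ to $R$ and a set $U$ as in Lemma 3. Define cardinals by
$$\kappa_0=\max(\aleph_0,|C|,|\Theta|),\qquad\kappa_{\beta+1}=2^{\kappa_\beta},\qquad\kappa_\delta=\prod_{\beta<\delta}\kappa_\beta\ \text{ for limits }\delta.$$
Let $\lambda=\kappa_\alpha^+$, which is regular.

**The tree.** A node of $\mathbb T$ is a word $w$ together with ordinals $\xi_0=\lambda$ and $\xi_1,\dots,\xi_{|w|}<\lambda$. We require $\xi_n<\xi_m$ whenever $w|n\notin U$ and $w|m$ is the immediate $R$-predecessor of $w|n$. An edge appends one colour and one ordinal. An infinite branch with a label outside $P$ would have decreasing ordinals along its true stages. Hence, $\mathbb T$ satisfies $P$.

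**Types.** Fix a marking. We write $h|n$ for the ancestor of $h$ whose word has length $n$, and count each node among its own extensions. Define equivalences on nodes as follows.

- $h\equiv_0h'$ if the nodes have the same word, and $h|n$ and $h'|n$ have the same mark for all $n$.
- $h\equiv_{\beta+1}h'$ if $h\equiv_\beta h'$ and, for all $n$, the extensions of $h|n$ and those of $h'|n$ meet the same $\equiv_\beta$-classes.
- At limits, take the intersection.

These relations become finer as $\beta$ grows. By induction, $h\equiv_\beta h'$ implies $h|n\equiv_\beta h'|n$, and $\equiv_\beta$ has at most $\kappa_\beta$ classes.

**Invariants.** By induction on $|t|$, we construct a nonempty set $H_t$ of nodes with word $t$, such that:

- **(H1)** If $s\,R_\beta\,t$, $h\in H_t$ and $g\in H_s$, then $h\big||s|\equiv_\beta g$. This includes the case $s=t$.
- **(H2)** If $t\notin U$, then for every $\gamma<\lambda$, some node of $H_t$ has last ordinal greater than $\gamma$. If $t\in U$, then $H_t$ is a singleton.
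- **(H3)** If $p$ is the immediate $R$-predecessor of $t$, then every node of $H_t$ extends a node of $H_p$.

The set $H_\varepsilon$ consists of the root.

**Induction step.** Let $t=s_0c$. For a proper prefix $s$ of $t$, let $\ell(s)$ be the largest $\beta\le\alpha$ with $s\,R_\beta\,t$. It exists because the tower takes intersections at limits. Note that $\ell(\varepsilon)=\alpha$.

Write $\beta_i=\ell(s_i)$. As long as $\beta_i<\alpha$, let $s_{i+1}$ be the longest proper prefix of $t$ with $\ell(s_{i+1})>\beta_i$. The words $s_i$ get shorter and the ordinals $\beta_i$ increase. The sequence ends with the immediate $R$-predecessor $s_m$ of $t$.

For $i<m$, both $s_{i+1}$ and $s_i$ are $R_{\beta_i}$-below $t$. Hence, $s_{i+1}\,R_{\beta_i}\,s_i\,R_{\beta_i}\,t$. Since also $s_{i+1}\,R_{\beta_i+1}\,t$, condition (1) gives
$$s_{i+1}\,R_{\beta_i+1}\,s_i.\tag{2}$$

Choose arbitrary nodes $h_i\in H_{s_i}$. We construct extensions $g_i$ of $h_i$, all with word $s_0$, starting with $g_0=h_0$. By (2) and (H1), we have $h_i\big||s_{i+1}|\equiv_{\beta_i+1}h_{i+1}$. The node $g_i$ extends the left-hand side. Hence, $h_{i+1}$ has an extension $g_{i+1}\equiv_{\beta_i}g_i$. As the $\beta_i$ increase, we obtain $g_m\equiv_{\beta_i}g_i$ for all $i$.

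Let $s$ be a proper prefix of $t$ with $s\,R_\beta\,t$, and let $i$ be largest with $s\sqsubseteq s_i$. Then $\beta\le\beta_i$: either $i=m$, or $s$ is longer than $s_{i+1}$. Thus $s_i\,R_\beta\,t$, and so $s\,R_\beta\,s_i$. For every $g\in H_s$, we get
$$g_m\big||s|\ \equiv_\beta\ g_i\big||s|\ =\ h_i\big||s|\ \equiv_\beta\ g.$$
So every child of $g_m$ with word $t$ satisfies (H1) for the proper prefixes of $t$. It also satisfies (H3).

If $t\in U$, let $H_t$ consist of $g_m$ extended by $c$ and the ordinal $0$.

If $t\notin U$, then $s_m\notin U$, since $U$ is upward closed. For each $\gamma<\lambda$, carry out the construction with a node $h_m$ whose last ordinal exceeds $\gamma$. Extend the resulting $g_m$ by $c$ and $\gamma$. Since $\lambda$ is regular and greater than $\kappa_\alpha$, one $\equiv_\alpha$-class contains these nodes for unboundedly many $\gamma$. Let $H_t$ consist of the constructed nodes in that class.

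In both cases, (H1)–(H3) hold.

**The function $\nu$.** Let $\nu(t)$ be the common mark of the nodes in $H_t$. By (H1) for $\beta=0$, these nodes follow $\nu$, which proves the first claim.

Let $x\in P$. Almost all its true stages $t$ are in $U$. By (H2) and (H3), their sets $H_t$ are singletons whose nodes extend one another. They determine the required branch. ∎

### C.2 Word-Determined Memory (Proof of Theorem 6)

Suppose that every $\mu:C^*\to k$ has a counterexample $T_\mu$ satisfying $P$. Apply Lemma 5 with
$$\Theta=k\times\prod_\mu\bigl(T_\mu\cup\{\bot\}\bigr).$$
The resulting tree $\mathbb T$ satisfies $W$. By Lemma 1, it has a folding $(\chi,r)$ with states in $k$.

For each $\mu$, consider the following simulation game on pairs $(t,h)\in T_\mu\times\mathbb T$, starting at the roots. Duplicator loses at once if $\chi(h)\ne\mu(\mathrm{wd}(h))$. Otherwise, Spoiler chooses a child of $t$, and Duplicator chooses a child of $h$ along the same colour. A player who cannot move loses, and Duplicator wins infinite plays.

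A winning strategy of Duplicator would give a map $\varphi:T_\mu\to\mathbb T$ that preserves the root and the coloured edges and satisfies $\chi\circ\varphi=\mu\circ\mathrm{wd}$. Then $(\mu\circ\mathrm{wd},r\circ\varphi)$ would be a folding of $T_\mu$, which is excluded. Games with a closed winning condition are determined [10], so Spoiler has a winning strategy $\sigma_\mu$.

For a node $h$, there is at most one partial play consistent with $\sigma_\mu$ in which Duplicator has just reached $h$. If it exists and she has not lost, let $N_\mu(h)$ be Spoiler's next move. This move exists because he wins. Otherwise, let $N_\mu(h)=\bot$.

Mark $h$ by $(\chi(h),(N_\mu(h))_\mu)$. Take $\nu$ from Lemma 5, and let $\mu^*$ be its first component.

We construct a branch $t_0,t_1,\dots$ of $T_{\mu^*}$ with the following property. Whenever $h$ follows $\nu$ and has the word of $t_n$, Duplicator's walk to $h$ against $\sigma_{\mu^*}$ leads to $(t_n,h)$, and she has not lost.

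This holds for the root $t_0$. Given $t_n$, such a node $h$ exists by Lemma 5(1). Put $t_{n+1}=N_{\mu^*}(h)$. This is a component of $\nu(\mathrm{wd}(t_n))$, so it does not depend on the choice of $h$. Now let $h'$ follow $\nu$ and have the word of $t_{n+1}$. The property applies to its parent, and $\chi(h')=\mu^*(\mathrm{wd}(h'))$. Hence, the property is preserved.

The label of this branch is in $P$. By Lemma 5(2), it also labels a branch of $\mathbb T$ whose nodes follow $\nu$. Along that branch, Duplicator plays forever against $\sigma_{\mu^*}$, a contradiction. ∎

## D Delay-Dominance

### D.1 Ranking the Promise Graph (Proof of Lemma 7)

The tree of finite paths from the initial vertex satisfies $P$. By Theorem 6, it has a folding $(\mu\circ\mathrm{wd},\hat r)$ for $W$.

Say that a path $p$ *represents* a vertex $a=(w,j,d)$ if $\mathrm{wd}(p)=w$ and every successor of $a$ is a successor of the last vertex of $p$. Every vertex has a representative: a path to it if $w\ne\varepsilon$, and the empty path otherwise. Let $r(a)$ be the least rank of a representative of $a$.

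If $j'$ improves $j$ for $w$, then every successor of $(w,j',d')$ is a successor of $(w,j,d)$, by transitivity. Every representative of $(w,j,d)$ thus represents $(w,j',d')$, which proves (1).

For (2), consider a jump path $b_n\xrightarrow{c_n}a_{n+1}$ from $a_0=(w,j,d)$ with label $x$. Let $q_0$ be a representative of $a_0$ of least rank, and let $p_n$ be one of $b_n$. Extend $p_n$ by an edge to $a_{n+1}$, obtaining $q_{n+1}$. Then $p_n$ and $q_n$ have the same state, and
$$\hat r(p_n)=r(b_n)\le r(a_n)\le\hat r(q_n).$$
This is a jump path of the tree from $q_0$. Prepending the path from the root to $q_0$ gives $wx\in W$. ∎

### D.2 Choosing Deadlines (Proof of Lemma 9)

Suppose that $j$ holds at all times in an interval $[m,m')$. We claim that, for every $d_{m'}$, there is a jump path from some $(u_m,j,d_m)$ to $(u_{m'},j,d_{m'})$ with label $c_m\cdots c_{m'-1}$. We proceed backwards. Given $d_{n+1}$, use the edge
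$$(v_n,j,d_{n+1}+1)\xrightarrow{c_n}(u_{n+1},j,d_{n+1}).$$
By delay-dominance, some $d_n$ allows the jump from $(u_n,j,d_n)$ to the source of this edge. We call the resulting jump path a *lift* of the interval.

In case (a), choose times $m_1<m_2<\cdots$ at which $j$ holds uniformly, such that $j$ holds at all times from $m_1$ on. Let $D_l$ be the uniform deadline at time $m_l$. Lift $[m_l,m_{l+1})$ so that it ends with deadline $D_{l+1}$. By uniformity, the lift may start with deadline $D_l$. Hence, the lifts can be concatenated.

In case (b), choose $m_1<m_2<\cdots$ such that the conditions for $l$ hold from time $m_l$ on. Lift $[m_l,m_{l+1})$ with promise $j_l$, ending with deadline $0$. The next lift starts at the same word with the improved promise $j_{l+1}$. By Lemma 7(1), its first jump is also allowed from the end of the previous lift. Again, the lifts can be concatenated.

In both cases, we obtain an infinite jump path from some $(u_m,j,d)$ with label $c_mc_{m+1}\cdots$. If $W$ is prefix-independent, the claim follows from Lemma 7(2).

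Otherwise, $0$ holds at all times. Lift $[0,m)$ with promise $0$, ending in $(u_m,0,d)$. Since $j=0$ or $j$ improves $0$, we have $r(u_m,j,d)\le r(u_m,0,d)$. We thus obtain a jump path with label $c_0c_1\cdots$ from a vertex with the empty word, and Lemma 7(2) applies. ∎

## E Composing Objectives

### E.1 Compositionality (Proof of Lemma 11)

Choose a level $\ell_n$ for each $v_n\trianglelefteq u_n$, and let $L=\liminf_n\ell_n\in\mathbb N\cup\{\infty\}$. No level is $0$, since $f_0$ is a memory test. Hence, every replacement preserves $\mu_0$ and does not increase $\rho_{0,0}$. By (D1), the promise $0$ of $W_0$ holds at all times. The hypothesis of Lemma 9 is thus satisfied for every $W_i$.

Each test with index below $L$ is preserved by almost all replacements. If it is a prefix test $\pi_j$, then its value on $u_0,v_0,u_1,v_1,\dots$ is eventually non-increasing, and so eventually constant. This constant has length $j$, since otherwise the next extension would decrease it.

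First, let $L$ be finite. Then the level $L$ occurs infinitely often, so $f_L$ is not a memory test. Moreover, $f_L(v_n)\le f_L(u_n)$ for almost all $n$. The test $f_L$ is not a prefix test either, since this would give an infinite descent. Hence, $f_L=\rho_{i,j}$ for some $i$ and $j$.

By the order of the tests, almost all replacements preserve $\mu_i$, and almost all $u_n$ and $v_n$ share a prefix of length $j$. So $j$ is a promise either for all of these words or for none of them. In the latter case, $\rho_{i,j}$ would be $0$ on all of them, and the level $L$ could not recur. By (D1) and (D2), case (a) of Lemma 9 applies to $W_i$.

Second, let $L=\infty$. The eventual values of the prefix tests form an infinite branch $x$ of $T$, and $x\in P_i$ for some $i$. Let $j_1<j_2<\cdots$ be the lengths of the nonempty true stages of $x$ in $U_i$, with respect to the stage order of $P_i$.

Fix $l$. For almost all $n$, both $u_n$ and $v_n$ extend $x|j_{l+1}$, and they agree on $\mu_i$ and $\rho_{i,j_l}$. Then $j_{l+1}$ improves $j_l$ for $u_n$, and $j_l$ holds at time $n$ by (D1). Case (b) of Lemma 9 applies to $W_i$. ∎

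### E.2 Existence of Dominant Histories (Proof of Lemma 12)

We build a tree of nonempty subsets of $S$, with root $S$. At depth $\ell$, we apply the test $f_\ell$. A memory test splits the current set into its classes. Any other test produces one child, consisting of the words with the least value. We stop at singletons, and at sets produced by a progress test whose least value is a successor ordinal.

Suppose that this tree has an infinite branch $S_0\supseteq S_1\supseteq\cdots$. A value of $\pi_j$ of length less than $j$ is taken by one word only. Hence, the value selected for $\pi_j$ along the branch has length $j$. These values form an infinite branch $x$ of $T$, and $x\in P_i$ for some $i$.

Let $j_1<j_2<\cdots$ be the lengths of the nonempty true stages of $x$ in $U_i$. Let $\gamma_l$ be the value selected for $\rho_{i,j_l}$. For each $l$, a word $w$ in a sufficiently late set extends $x|j_{l+1}$ and takes both values $\gamma_l$ and $\gamma_{l+1}$. Since $j_{l+1}$ improves $j_l$ for $w$, Lemma 7(1) gives
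$$\gamma_{l+1}\ \le\ r_i(w,j_l,0)+1\ \le\ \gamma_l.$$
The ordinals $\gamma_l$ cannot decrease forever. For some $l$, both inequalities are therefore equalities, and $\gamma_l$ is a successor. The construction would have stopped there, a contradiction.

Choose one word from each leaf. We show that these words form a basis. Follow a word $u\in S$ down the tree. If $u$ is discarded by the test $f_\ell$, take any leaf at or below the child produced by that test. Its chosen word dominates $u$ at level $\ell$. Otherwise, $u$ reaches a leaf. The chosen word of that leaf either equals $u$ or dominates it by the successor clause of Definition 10.

If every $\mu_i$ is constant on $S$, the tree does not branch and has one leaf. If every $k_i$ is finite, the tree is finitely branching, and hence finite by König's lemma. ∎
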